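\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\sI}{\mathscr I}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\newcommand{\m}{\mathfrak m}
\newcommand{\dif}{\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\sing}{\mathrm{sing}}

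\begin{document}

\title[Extension of $1$-forms with poles]{Extension of $1$-forms with poles \\ and the Lipman-Zariski conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal complex variety with locally free tangent sheaf, and let $\sI$ be
the ideal of its singular locus. Graf and Kov\'acs showed that $X$ is smooth if all
reflexive $1$-forms extend to a log resolution. We prove that it is enough for them to
extend after multiplication by $\sI$. For surfaces, one further pole may be allowed.
Smoothness also follows if every exceptional divisor $F$ has discrepancy at least
$-2-2\ord_F \sI$, or if the forms extend along just one divisor over each
codimension two component of the singular locus.

We then construct a singular surface with free tangent sheaf whose reflexive $1$-forms
extend after multiplication by $\sI^2$. Hence the exponent in the first result is
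optimal in every dimension $\ge 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}

One says that the \emph{Lipman-Zariski conjecture holds} for a complex variety $X$ if
local freeness of the tangent sheaf $\sT_X$ forces $X$ to be smooth. Local freeness
always forces $X$ to be normal \cite[Thm.~3]{Lip65}. The conjecture holds in the graded
case \cite{Hoc77}, for local complete intersections \cite{Kal11}, and for varieties
that are smooth in codimension two \cite{SvS85, Fle88}. In general it is false: a recent
preprint of OpenAI \cite{OAI26} constructs a singular surface with free tangent sheaf.
The problem is now to find the exact range in which the conjecture is valid.

Many of the positive results rest on extension theorems for differential forms. Let
$\pi\colon \wt X \to X$ be a log resolution with exceptional divisor $E$. Graf and
Kov\'acs \cite[Thm.~1.2]{GK14} proved the conjecture for $X$ provided that
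$\pi_* \Omega^1_{\wt X}(\log \wt D)$ is reflexive for some snc divisor $\wt D$. This
hypothesis implies the equality
\begin{equation} \label{eq:GK}
\Omega_X^{[1]} = \pi_* \Omega^1_{\wt X}(\log E).
\end{equation}
Their theorem covers log canonical singularities, which were treated independently by
Druel \cite{Dru14}. Further extension theorems are due to Kebekus and Schnell
\cite{KS21}. For surface singularities, Bergner and Graf \cite{BG20} proved the
conjecture when $\omega_X / \pi_* \omega_{\wt X}(E)$ has length at most two.

Our main result allows \eqref{eq:GK} to fail. Throughout, $\sI \subset \sO_X$ denotes
the radical ideal sheaf of the singular locus $X_\sing$.

\begin{thm}[Lipman-Zariski conjecture given extension with poles] \label{thm:main}
Let $X$ be a normal complex variety and $\pi\colon \wt X \to X$ a log resolution with
exceptional divisor $E$. Suppose that one of the following conditions is satisfied.
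\begin{enumerate}
\item\label{it:all} $\sI \cdot \Omega_X^{[1]} \subset \pi_* \Omega^1_{\wt X}(\log E)$.
\item\label{it:surf} $\dim X = 2$ and
  $\sI \cdot \Omega_X^{[1]} \subset \pi_* \bigl( \Omega^1_{\wt X}(\log E)(E) \bigr)$.
\end{enumerate}
If $\sT_X$ is locally free, then $X$ is smooth.
\end{thm}

In particular, it suffices that $\pi_* \bigl( \Omega^1_{\wt X}(\log E)(E) \bigr)$ be
reflexive, and for surfaces that $\pi_* \bigl( \Omega^1_{\wt X}(\log E)(2E) \bigr)$ be
reflexive. The theorem itself imposes no absolute bound on the poles, because $\sI$
can vanish to high order along $E$. The same is true of its counterpart for forms of
top degree.

\begin{thm}[A criterion in terms of discrepancies] \label{thm:discr}
Let $X$ be a normal complex variety such that $K_X$ is $\Q$-Cartier, and let
$\pi\colon \wt X \to X$ be a log resolution. Suppose that
\[ a(F, X) \;\ge\; -2 - 2 \ord_F \sI \]
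for every prime divisor $F \subset \wt X$ whose image is a codimension two component of
$X_\sing$. Then the Lipman-Zariski conjecture holds for $X$.
\end{thm}

The next statement contains both the log canonical case and the theorem of Bergner and
Graf.

\begin{cor} \label{cor:top}
Let $X$, $\pi$ and $E$ be as in Theorem~\ref{thm:main}. If $\sI^2$ annihilates
$\omega_X / \pi_* \omega_{\wt X}(E)$, then the Lipman-Zariski conjecture holds for $X$.
\end{cor}

Condition \eqref{eq:GK} can also be weakened in another way: it needs to be checked
along very few divisors, and the poles along the others may be arbitrary.

\begin{thm}[Extension along a single divisor] \label{thm:one}
Let $X$ be a normal complex variety. Suppose that for each codimension two component
$S$ of $X_\sing$ there is a prime divisor $F$ with image $S$, on some resolution of $X$,
along which all reflexive $1$-forms have at most logarithmic poles. Then the
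Lipman-Zariski conjecture holds for $X$.
\end{thm}

\subsection{Further results}

The following example shows that the constants above cannot be increased.

\begin{thm}[Optimality] \label{thm:opt}
There is a normal affine surface $X$ with free tangent sheaf and exactly one singular
point, whose minimal resolution $\pi\colon \wt X \to X$ has the following properties.
The exceptional locus is a smooth curve $C$ of genus $49$ with $C^2 = -16$, and
\[ \ord_C \sI = 2, \qquad
   \Omega_X^{[1]} = \pi_* \bigl( \Omega^1_{\wt X}(4C) \bigr), \qquad
   a(C, X) = -7. \]
\end{thm}

Consider the products $X \times \A^{n-2}$. They show, for every $n \ge 2$, that $\sI$
cannot be replaced by $\sI^2$ in Theorem~\ref{thm:main}(\ref{it:all}), that the bound
in Theorem~\ref{thm:discr} cannot be lowered by one, and that $\sI^2$ cannot be replaced
by $\sI^3$ in Corollary~\ref{cor:top}. The surface $X$ itself shows that the twist by
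$E$ in Theorem~\ref{thm:main}(\ref{it:surf}) cannot be replaced by $2E$.
There is one point that we have not been able to settle.

\begin{ques}
Is the assumption $\dim X = 2$ needed in Theorem~\ref{thm:main}(\ref{it:surf})?
\end{ques}

Our proof does not need it if, for some codimension two component $S$ of $X_\sing$, the
vector fields on $X$ span the tangent space of $S$ at a general point.

\subsection{Overview of proofs}

In Section~\ref{sec:setup} we localize at a codimension two component of $X_\sing$.
This gives a surface singularity over a larger field $K$. We do not know that its
$K$-linear derivations form a free module, so we work with all $\C$-linear ones. The
reflexive $1$-forms have a pole divisor $Z$ on the resolution, and we study the
exceptional curves on which $Z$ has negative degree. Theorem~\ref{thm:neg} says that
along each of them, the pole order exceeds the vanishing order of $\sI$.
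Theorem~\ref{thm:gap} gains one more pole if the $K$-linear derivations are a direct
summand. Theorems~\ref{thm:main}, \ref{thm:discr} and~\ref{thm:one} follow quickly.

For Theorem~\ref{thm:opt}, we glue explicit local models to a surface carrying two
foliations that are tangent exactly along a negative curve. Their conormal bundles are
then trivialized away from that curve by solving an additive Cousin problem.

\subsection{Recent work by OpenAI and by Corr\^ea}

The example of \cite{OAI26} has one exceptional curve, of genus $21$ and discrepancy
$-5$. By Proposition~\ref{prp:bounds} below, $\sI$ has order one along that curve and
some $1$-form has logarithmic pole order at least three. That example therefore already
shows that the bound in Theorem~\ref{thm:discr} cannot be lowered. It does not decide
the optimality of Theorem~\ref{thm:main}(\ref{it:all}) or of Corollary~\ref{cor:top}.
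The general plan of Section~\ref{sec:opt} is the one of \cite{OAI26}: reglue a
neighbourhood of a negative curve, remove the obstructions in low order, contract, and
algebraize. The curve, the gluing and the treatment of the obstructions are different,
and we use no result of that preprint.

For surfaces, the exponents $d_i$ and $e_i$ of Notation~\ref{ntn:exp} also appear in
the work of Corr\^ea \cite{Cor26}. He shows that on a singular surface with free tangent
sheaf, the foliation given by a basis vector field is generically transverse to some
exceptional curve. Lemma~\ref{lem:lead} is close to this in spirit.

\subsection{Notation, definitions, and conventions}

Varieties are defined over $\C$. On a normal variety, $\Omega_X^{[1]}$ is the dual of
$\sT_X$. Its sections, the \emph{reflexive $1$-forms}, are the $1$-forms on the smooth
locus. We write $a(F, X)$ for the discrepancy of a divisor $F$, and $\ord_F \sI$ for the
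least order along $F$ of a local section of $\sI$.

Let $t$ be a local equation of $F$. A rational $p$-form $\alpha \ne 0$ has
\emph{logarithmic pole order} $e$ along $F$ if $e$ is the least integer such that
$t^e \alpha$ is a section of $\Omega^p(\log F)$ at the generic point of $F$. Thus
$\dif t/t$ has logarithmic pole order zero. Orders of vector fields are likewise
measured in $\sT(-\log F)$, so $t \partial_t$ has order zero.

\section{Localizing along the singular locus} \label{sec:setup}

We will use three known results.

\begin{fct}[{\cite[Corollary]{Fle88}}] \label{fct:flenner}
If a normal variety with locally free tangent sheaf is singular, then its singular locus
has a component of codimension two.
\end{fct}

\begin{fct}[{\cite[Cor.~4.7]{GKK10}}] \label{fct:lift}
Every normal variety has a log resolution to which all local vector fields lift as vector
fields tangent to the exceptional divisor.
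\end{fct}

\begin{fct}[{\cite[Lemma~1.3]{Wah85}, \cite[Thm.~3.1]{GK14}}] \label{fct:res}
On a log resolution of a normal surface singularity, a global $1$-form with logarithmic
poles along the exceptional curve has residue zero along each component.
\end{fct}

From here to the end of Section~\ref{sec:gap}, $X$ is a normal variety of dimension $n$
with locally free tangent sheaf, and $S$ is a codimension two component of $X_\sing$.
Shrink $X$ around the generic point of $S$ and choose regular functions
$s_1, \dots, s_{n-2}$ that restrict to a transcendence basis of $\C(S)$. Let $K$ be an
algebraic closure of $\C(s_1, \dots, s_{n-2})$. As an abstract field $K$ is isomorphic to
$\C$, so Fact~\ref{fct:res} is valid over $K$.

Let $(A, \m)$ be the local ring of $X \times_{\A^{n-2}} \Spec K$ at a point over the
generic point of $S$. The map $\Spec A \to X$ is an inverse limit of \'etale morphisms.
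Hence $A$ is the local ring of a normal surface singularity over $K$, we have
$\m = \sI A$, and
\[ G := \Der_\C(A) \]
is a free $A$-module of rank $n$. Its dual $G^\vee$ is the pullback of $\Omega_X^{[1]}$.

Let $Y \to \Spec A$ be the minimal resolution among those with snc exceptional curve,
and let $B = \sum C_i$ be that curve. The pullback of any log resolution $\wt X \to X$
dominates $Y$. Thus each $C_i$ comes from a prime divisor $F \subset \wt X$ with image
$S$, and orders along $C_i$ agree with orders along $F$.

Let $\sV$ be the sheaf of $\C$-linear derivations of $\sO_Y$ that preserve the ideal of
$B$. It is locally free with dual $\Omega^1_{Y/\C}(\log B)$, and evaluation on the $s_j$
gives an exact sequence
\begin{equation} \label{eq:V}
0 \to \sT_{Y/K}(-\log B) \to \sV \to \sO_Y^{\,n-2} \to 0.
\end{equation}
By Fact~\ref{fct:lift}, the elements of $G$ are global sections of $\sV$. At the generic
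point of $C_i$ we use coordinates $t, y, s_1, \dots, s_{n-2}$, where $t$ is an equation of
$C_i$. The restriction of $t \partial_t$ to $C_i$ does not depend on $t$ and $y$. It is a
nowhere vanishing section $\theta_i$ of $\sV|_{C_i}$, and it spans the kernel of
\[ \sT_{Y/K}(-\log B)|_{C_i} \to \sT_{C_i}\bigl(-\log (B - C_i)|_{C_i}\bigr). \]
The residue of a logarithmic form along $C_i$ is its value on $\theta_i$.

Let $\rho$ be the rank of the map $G/\m G \to K^{n-2}$, $v \mapsto (v(s_j))_j$. After
renumbering the $s_j$, there are $v_1, \dots, v_\rho \in G$ with $v_i(s_j) = \delta_{ij}$
for $i, j \le \rho$. Let $G' \subset G$ and $\sV' \subset \sV$ consist of the derivations
that kill $s_1, \dots, s_\rho$. Then
\[ G = A v_1 \oplus \dots \oplus A v_\rho \oplus G', \qquad
   \sV = \sO_Y v_1 \oplus \dots \oplus \sO_Y v_\rho \oplus \sV'. \]
The module $G'$ is free of rank $n - \rho \ge 2$. By the definition of $\rho$,
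\begin{equation} \label{eq:vertical}
w(s_j) \in \m \quad \text{for all } w \in G' \text{ and all } j.
\end{equation}

\begin{ntn} \label{ntn:exp}
For each component $C_i$, we let
\begin{align*}
\mu_i &= \text{the least order of an element of $\m$ along $C_i$}, \\
d_i &= \text{the least order of an element of $G'$ along $C_i$}, \\
e_i &= \text{the largest logarithmic pole order of an element of $G^\vee$ along $C_i$}, \\
a_i &= \text{the logarithmic pole order of a generator of $\textstyle\bigwedge^n G^\vee$ along $C_i$}.
\end{align*}
Put $Z = \sum e_i C_i$. We call $C_i$ \emph{$Z$-negative} if $Z \cdot C_i < 0$.
\end{ntn}

At the generic point of $C_i$, the inclusion $G' \otimes \sO_Y \subset \sV'$ has $n - \rho$
elementary divisors. Their exponents are nonnegative, the smallest is $d_i$, the largest
is $e_i$, and their sum is $a_i$. Therefore
\begin{equation} \label{eq:sum}
a_i \ge e_i + (n - \rho - 1)\, d_i, \quad \text{with equality if } \rho = n - 2.
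\end{equation}

\section{Poles along $Z$-negative curves} \label{sec:neg}

This section compares the poles of $1$-forms with the zeros of functions.

\begin{thm}[Poles exceed the order of the maximal ideal] \label{thm:neg}
There exists a $Z$-negative curve, and every $Z$-negative curve $C_i$ satisfies
\[ 1 \le \mu_i \le d_i < e_i. \]
\end{thm}

The proof requires two lemmas.

\begin{lem}[Leading terms] \label{lem:lead}
Let $W$ be a divisor supported on $B$ with $W \cdot C_i < 0$. Let
$\alpha \in H^0(Y, \sV^\vee(W))$, and let $\bar\alpha\colon \sV|_{C_i} \to \sO_{C_i}(W)$ be its
restriction to $C_i$. Then $\bar\alpha(\theta_i) = 0$. If $\bar\alpha \ne 0$, then the
kernel of $\bar\alpha$ on $\sT_{Y/K}(-\log B)|_{C_i}$ is exactly $\sO_{C_i} \theta_i$.
\end{lem}

\begin{proof}
The line bundle $\sO_{C_i}(W)$ has no nonzero section, so $\bar\alpha(\theta_i) = 0$. If
$\bar\alpha$ vanishes on the whole rank two bundle $\sT_{Y/K}(-\log B)|_{C_i}$, then by
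\eqref{eq:V} it factors through $\sO_{C_i}^{\,n-2}$, and it is zero for the same reason.
\end{proof}

The second lemma rules out vector fields of Euler type. It plays the part that
Hochster's theorem \cite{Hoc77} plays for cones.

\begin{lem}[No Euler fields] \label{lem:euler}
If $C_i$ is $Z$-negative, then $d_i \ge 1$.
\end{lem}

\begin{proof}
Let $w \in G'$. By \eqref{eq:vertical}, $w|_B$ is a section of $\sT_{Y/K}(-\log B)|_B$. We
will use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose that $\alpha \in G^\vee$ is a section of $\sV^\vee(W)$, where $W \ge 0$
and $W \cdot C_j < 0$, and that $\bar\alpha \ne 0$ on $C_j$. Then $w|_{C_j} \in K \theta_j$.
\end{itemize}
Indeed, $C_j$ occurs in $W$ and $\alpha(w) \in A$ has no pole. So $\bar\alpha(w) = 0$, and
Lemma~\ref{lem:lead} applies.

Suppose now that $w|_{C_i} \ne 0$. By $(*)$ with $W = Z$, we have $w|_{C_i} = c\,\theta_i$ for
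some $c \in K^*$. We claim that
\begin{equation} \label{eq:nonzero}
w|_{C_j} \ne 0 \quad \text{for all } j.
\end{equation}
As $B$ is connected, it is enough to show that if $w$ is nonzero at one node of $B$ on
$C_j$, then it is nonzero at all of them. We may assume that $C_j$ contains at least two
nodes. If $w$ induces the zero vector field on $C_j$, then $w|_{C_j}$ is a nonzero constant
multiple of $\theta_j$. Otherwise $w$ induces a nonzero section of
$\sT_{C_j}(-\log (B - C_j)|_{C_j})$, a line bundle of degree $\le 0$. In both cases $w$ has no
zero on $C_j$. This proves \eqref{eq:nonzero}.

Since $w|_{C_i} \ne 0$, we have $w \notin \m G$. So there is an $\alpha \in G^\vee$ with
$\alpha(w) = 1$. Let $W \ge 0$ be the smallest divisor with $\alpha \in H^0(Y, \sV^\vee(W))$,
and choose $\alpha$ so that $W$ is minimal. If $W = 0$, then $\alpha$ is a logarithmic form
with residue $1/c$ along $C_i$. Its image in $\Omega^1_{Y/K}(\log B)$ contradicts
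Fact~\ref{fct:res}.

So $W \ne 0$. By negative definiteness, some $C_j$ with coefficient $m > 0$ in $W$ has
$W \cdot C_j < 0$. By $(*)$ and \eqref{eq:nonzero}, $w|_{C_j} = c' \theta_j$ with
$c' \in K^*$. The Lie derivative $L_w$ preserves $G^\vee$, $\sV^\vee(W)$ and
$\sV^\vee(W - C_j)$. By Lemma~\ref{lem:lead}, at the generic point of $C_j$ we have
\[ \alpha \equiv t^{-m} \Bigl( g \, \dif y + \sum\nolimits_l g_l \, \dif s_l \Bigr)
   \mod \sV^\vee(W - C_j) \]
with regular coefficients. There $w$ maps every regular function into the ideal $(t)$,
and $w(t) \equiv c' t \bmod t^2$. It follows that $L_w \alpha \equiv -m c' \alpha$. Hence
\[ \alpha' := \alpha + (m c')^{-1} L_w \alpha \in G^\vee \]
is a section of $\sV^\vee(W - C_j)$. As $(L_w \alpha)(w) = w(\alpha(w)) = 0$, we still have
$\alpha'(w) = 1$. This contradicts the minimality of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
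If $Z = 0$, then $G^\vee$ generates $\sV^\vee$ at the generic points of $B$, so some element
of $G^\vee$ is a logarithmic form with a nonzero residue. This is excluded by
Fact~\ref{fct:res}. Thus $Z^2 < 0$, and a $Z$-negative curve exists.

Let $C_i$ be any such curve, and write $d, e, a$ for $d_i, e_i, a_i$. By
Lemma~\ref{lem:lead}, $\alpha(t^{e-1} \cdot t \partial_t)$ is regular along $C_i$ for every
$\alpha \in G^\vee$. So $t^{e-1} \cdot t \partial_t$ lies in $G \otimes \sO_{Y, C_i}$. It kills
the $s_j$, so it lies in $G' \otimes \sO_{Y, C_i}$. This gives $d \le e - 1$, and $d \ge 1$ by
Lemma~\ref{lem:euler}.

It remains to find an element of $A$ of order exactly $d$ along $C_i$, since such an
element belongs to $\m$. Take $w \in G'$ of order $d$, and let $\bar w$ be the value of
$t^{-d} w$ at the generic point of $C_i$. If some $w(s_j)$ has order $d$, we are done.
Otherwise $\bar w$ lies in $\sT_{Y/K}(-\log B)$. Take $\alpha \in G^\vee$ of logarithmic pole
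order $e$. Since $\alpha(w)$ is regular and $d < e$, we have $\bar\alpha(\bar w) = 0$. By
Lemma~\ref{lem:lead},
\[ w \equiv f t^d \cdot t \partial_t \mod t^{d+1} \sV \]
for a unit $f \in \sO_{Y, C_i}$. A generator of $\bigwedge^n G^\vee$ has the form
\[ \Omega = g \, t^{-a} \, \frac{\dif t}{t} \wedge \dif y \wedge \dif s_1 \wedge \dots \wedge \dif s_{n-2} \]
with $g$ a unit. Write $L_w \Omega = u \, \Omega$, where $u \in A$. Cartan's formula gives
$u \equiv (d - a) f t^d \bmod t^{d+1}$. As $a \ge e > d$, the function $u$ has order $d$.
\end{proof}

\section{Gaining one more pole} \label{sec:gap}

The last inequality of Theorem~\ref{thm:neg} can be improved when $\rho = n - 2$. This
condition always holds for surfaces.

\begin{thm}[A gap of two] \label{thm:gap}
If $\rho = n - 2$, then some $Z$-negative curve $C_i$ satisfies $e_i \ge d_i + 2$.
\end{thm}

The form $\gamma$ below is the usual Bott connection attached to a splitting of the
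tangent bundle, cf.~\cite{Bea00}. The last step of the proof is the argument behind
\cite[Cor.~1.4]{SvS85}.

\begin{proof}
Here $G' = \Der_K(A)$ and $\sV' = \sT_{Y/K}(-\log B)$. In this proof, all forms and exterior
derivatives are taken over $K$. Since $\sV'$ is a direct summand of $\sV$,
Lemma~\ref{lem:lead} applies to such forms.

Let $\alpha_1, \alpha_2$ be a basis of the dual of $G'$ and put
$\omega = \alpha_1 \wedge \alpha_2$. Write $\dif \alpha_l = u_l \, \omega$ with $u_l \in A$. The
reflexive form $\gamma = u_2 \alpha_1 - u_1 \alpha_2$ satisfies
\[ \dif \alpha_l = \gamma \wedge \alpha_l \quad (l = 1, 2), \qquad
   \dif \gamma = u \, \omega \quad \text{for some } u \in A. \]

Suppose that the theorem is false. By Theorem~\ref{thm:neg}, we then have $e_i = d_i + 1$ for
every $Z$-negative $C_i$. At the generic point of such a curve, the forms
$\beta_l = t^{e_i} \alpha_l$ are regular by Lemma~\ref{lem:lead}. By \eqref{eq:sum}, $\omega$ has
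a pole of ordinary order $a_i + 1 = 2 e_i$. So $\beta_1, \beta_2$ is a basis of
$\Omega^1_{Y/K}$ at this point. From
\[ \dif \beta_l = \Bigl( \gamma + e_i \frac{\dif t}{t} \Bigr) \wedge \beta_l \quad (l = 1, 2) \]
we see that $\gamma + e_i \, \dif t / t$ is regular. Hence so is $\dif \gamma$, and
\begin{equation} \label{eq:gamma}
\gamma \text{ has residue } -e_i \ne 0 \quad \text{and} \quad \ord_{C_i} u \ge 2 e_i
\qquad \text{if $C_i$ is $Z$-negative.}
\end{equation}

We claim that $\dif \gamma$ has at most logarithmic poles along all of $B$. We may assume
$u \ne 0$. The exceptional part $U$ of the divisor of $u$ satisfies $U \cdot C_j \le 0$ for all
$j$. Write $U - 2Z = P - N$, where $P$ and $N$ are effective and have no common component.
By \eqref{eq:gamma}, no component of $N$ is $Z$-negative. Therefore
\[ 0 \ge (U - 2Z) \cdot N \ge -N^2, \]
which forces $N = 0$. So $\ord_{C_j} u \ge 2 e_j \ge a_j$ for all $j$, proving the claim.

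Let $W \ge 0$ be the smallest divisor such that $\gamma$ is a section of
$\Omega^1_{Y/K}(\log B)(W)$. If $W \ne 0$, choose $C_j$ with coefficient $m > 0$ in $W$ and
$W \cdot C_j < 0$. By Lemma~\ref{lem:lead}, $\gamma = t^{-m} (g \, \dif y + h \, \dif t)$ at the
generic point of $C_j$, with $g$ a unit and $h$ regular. Then $\dif \gamma$ has logarithmic
pole order $m$, contrary to the claim. So $W = 0$, and now \eqref{eq:gamma} contradicts
Fact~\ref{fct:res}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:discr}}

Both theorems are immediate consequences of the following statement.

\begin{prp}[Lower bounds for poles] \label{prp:bounds}
Let $X$ be a singular normal variety with locally free tangent sheaf, and let
$\wt X \to X$ be a log resolution. Then there is a prime divisor $F \subset \wt X$, mapping
onto a codimension two component of $X_\sing$, such that the following hold with
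$\mu = \ord_F \sI$.
\begin{enumerate}
\item Some reflexive $1$-form has logarithmic pole order at least $\mu + 1$ along $F$, and
at least $\mu + 2$ if $\dim X = 2$.
\item We have $a(F, X) \le -2\mu - 3$.
\end{enumerate}
\end{prp}

\begin{proof}
Fact~\ref{fct:flenner} provides a component $S$ as in Section~\ref{sec:setup}. If
$\rho = n - 2$, take $C_i$ as in Theorem~\ref{thm:gap}. Then Theorem~\ref{thm:neg} and
\eqref{eq:sum} give
\[ e_i \ge \mu_i + 2, \qquad a_i \ge 2\mu_i + 2. \]
If $\rho < n - 2$, take any $Z$-negative $C_i$. Then they give
\[ e_i \ge \mu_i + 1, \qquad a_i \ge 3\mu_i + 1 \ge 2\mu_i + 2. \]
The divisor $F$ corresponding to $C_i$ has $\mu = \mu_i$ and $a(F, X) = -1 - a_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
If $\sT_X$ is locally free, then $\omega_X$ is invertible. The hypothesis then gives
$a(F, X) \ge -1 - 2 \ord_F \sI$ for all exceptional $F$, so Theorem~\ref{thm:discr} applies.
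\end{proof}

\section{Proof of Theorem~\ref{thm:one}}

Suppose that $\sT_X$ is locally free and that $X$ is singular. Choose $S$ by
Fact~\ref{fct:flenner} and use the notation of Section~\ref{sec:setup}. The divisor $F$ in the
hypothesis gives a divisorial valuation $\nu$ centred at $\m$. In coordinates
$t, y, s_1, \dots, s_{n-2}$ at its generic point, put $\theta = t \partial_t$. Then
$\nu(\theta f) = \nu(f)$ for all nonzero $f \in \m$.

By hypothesis, $\nu(\alpha(\theta)) \ge 0$ for every $\alpha \in G^\vee$. As $\theta$ kills the
$s_j$, we may write $\theta = \sum c_l w_l$ with $w_l \in G'$ and $\nu(c_l) \ge 0$. So for each
nonzero $f \in \m$ there is an $l$ with $\nu(w_l f) \le \nu(f)$. On the other hand, along a
$Z$-negative curve $C_i$ we have $\ord_{C_i}(w_l f) > \ord_{C_i} f$, because $d_i \ge 1$. In
particular $w_l f \in \m$. Iterating, we find nonzero elements $f_1, f_2, \ldots$ of $\m$ such
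that $\nu(f_N)$ is bounded and $\ord_{C_i} f_N \to \infty$.

The exceptional part of the divisor of $f_N$ has nonpositive degree on every $C_j$.
Hence, whenever a component $C_k \ne C_j$ meets $C_j$,
\[ (-C_j^2) \cdot \ord_{C_j} f_N \ge \ord_{C_k} f_N. \]
Since $B$ is connected, $\min_j \ord_{C_j} f_N \to \infty$. But the centre of $\nu$ on $Y$ is
contained in $B$, so $\nu(f_N) \ge \min_j \ord_{C_j} f_N$. This is a contradiction. \qed

\section{Optimality of Theorem~\ref{thm:main}} \label{sec:opt}

We now prove Theorem~\ref{thm:opt}. The notation of Sections~\ref{sec:setup}--\ref{sec:gap}
is no longer in force. Until the last step we work in the analytic category. The index
$i$ runs over $1, 2$ and the index $j$ over $1, \dots, 4$.

\subsection{Four local models}

Put $k = -1/19$, and fix complex numbers $c$ and $\eta$ with
\[ c^2 = \frac{224}{19}, \qquad \eta^2 = -\frac{32}{19}. \]
These values are chosen to make Lemma~\ref{lem:quartic} true. On $\C^2$ with coordinates
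$(y, t)$, define four pairs of meromorphic forms $(\alpha_{1j}, \alpha_{2j})$ by
\begin{align*}
\alpha_{11} = \alpha_{22} &= \frac{y \, \dif y + \dif t}{t^4}, &
\alpha_{21} = \alpha_{12} &= \frac{(y^2 + k t) \, \dif y + y \, \dif t}{t^4}, \\
\alpha_{13} = \alpha_{24} &= \frac{\dif y}{t^4}, &
\alpha_{23} = \alpha_{14} &= \frac{(y + 3 c t) \, \dif y - 2 t \, \dif t}{t^4}.
\end{align*}
We write $\doteq$ for equality up to a nonzero constant factor. In every model,
\begin{equation} \label{eq:wedge}
\alpha_{1j} \wedge \alpha_{2j} \doteq t^{-7} \, \dif y \wedge \dif t.
\end{equation}
Give $y$ weight $1$ and $t$ weight $\kappa_j$, as in the following table. Then $\alpha_{ij}$ is
homogeneous of weight $\nu_{ij}$. The last two columns are explained by the next lemma.
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
j & \kappa_j & (\nu_{1j}, \nu_{2j}) & p_j = (p_{1j}, p_{2j}) & 19 \cdot (q_{1j}, q_{2j}) \\ \hline
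1 & 2 & (-6, -5) & \eta \, (13, 8) & (-262, -154) \\
2 & 2 & (-5, -6) & \sqrt{-1} \, \eta \, (8, 13) & (154, 262) \\
3 & 1 & (-3, -2) & -c \, (4, 1) & (262, -150) \\
4 & 1 & (-2, -3) & -\sqrt{-1} \, c \, (1, 4) & (150, -262)
\end{array} \]

\begin{lem}[Normal forms] \label{lem:normal}
Fix $j$ and put $u = t / y^{\kappa_j}$. There are functions $y_1, y_2, \tau$ such that $y_1/y$,
$y_2/y$ and $\tau/u$ are invertible convergent power series in $u$, the first two with
constant term $1$, and such that $y_1 / y_2 = \exp(\tau^2)$ and
\[ \alpha_{ij} \doteq y_i^{\nu_{ij}} \, \tau^{-4}
   \exp \bigl( p_{ij} \tau + q_{ij} \tau^2 + O(\tau^3) \bigr) \, \dif \log y_i. \]
The error term is a function of $\tau$ alone.
\end{lem}

\begin{proof}
The cases $j = 2, 4$ follow from the cases $j = 1, 3$ by interchanging $y_1$ and $y_2$ and
substituting $\sqrt{-1} \, \tau$ for $\tau$.

Let $j = 3$ and $D = 1 + 3cu - 2u^2$. Then
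\[ \alpha_{13} = y^{-3} u^{-4} \, \frac{\dif y}{y}, \qquad
   \alpha_{23} = y^{-2} u^{-4} D \, \Bigl( \frac{\dif y}{y} - \frac{2u \, \dif u}{D} \Bigr). \]
Set $y_1 = y$ and $y_2 = y \exp(-\tau^2)$, where $\tau = u + O(u^2)$ is defined by
\[ \tau^2 = \int_0^u \frac{2u \, \dif u}{D}
   = u^2 - 2c u^3 + \bigl( \tfrac92 c^2 + 1 \bigr) u^4 + O(u^5). \]
Modulo $\tau^3$, we get $u \equiv \tau + c \tau^2$ and
\[ \log(\tau/u) \equiv -c \tau + \bigl( \tfrac14 c^2 + \tfrac12 \bigr) \tau^2, \qquad
   \log D \equiv 3c \tau - \bigl( \tfrac32 c^2 + 2 \bigr) \tau^2. \]
The arguments of the exponential in the statement are therefore
\begin{align*}
4 \log(\tau/u) &\equiv -4c \tau + (c^2 + 2) \tau^2 && (i = 1), \\
4 \log(\tau/u) + \log D - 2\tau^2 &\equiv -c \tau - \bigl( \tfrac12 c^2 + 2 \bigr) \tau^2 && (i = 2).
\end{align*}
This is the third row of the table.

Let $j = 1$, $D_1 = 1 + 2u$ and $D_2 = 1 + (2 + k) u$. Set $y_1 = y D_1^{1/2}$ and
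$y_2 = y D_2^{1/(2+k)}$. Then
\[ \alpha_{11} = y_1^{-6} u^{-4} D_1^4 \, \dif \log y_1, \qquad
   \alpha_{21} = y_2^{-5} u^{-4} D_2^{(7+k)/(2+k)} \, \dif \log y_2. \]
Write $\log(y_1/y_2) = \frac k2 \sigma^2$ with $\sigma = u + O(u^2)$, so that
\[ \sigma^2 = u^2 - \tfrac23 (4 + k) u^3 + \tfrac12 (12 + 6k + k^2) u^4 + O(u^5). \]
Modulo $\sigma^3$, we get $u \equiv \sigma + \frac13 (4 + k) \sigma^2$ and
\begin{gather*}
\log(\sigma/u) \equiv -\tfrac13 (4 + k) \sigma + \tfrac1{36} (k^2 - 10k - 20) \sigma^2, \\
\log D_1 \equiv 2\sigma + \tfrac23 (1 + k) \sigma^2, \qquad
\tfrac1{2+k} \log D_2 \equiv \sigma + \tfrac16 (2 - k) \sigma^2.
\end{gather*}
The arguments of the exponential are therefore congruent to
\begin{align*}
&\tfrac43 (2 - k) \sigma + \tfrac19 (k^2 + 14k + 4) \sigma^2 && (i = 1), \\
&\tfrac13 (5 - k) \sigma + \tfrac1{18} (2 - 35k - k^2) \sigma^2 && (i = 2).
\end{align*}
Define $\tau$ by $\sigma = \frac{19}4 \eta \tau$. Then $\sigma^2 = -38 \tau^2$, so
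$\frac k2 \sigma^2 = \tau^2$. Substituting gives the first row of the table.
\end{proof}

\subsection{A quartic and its flow}

On a second copy of $\C^2$, with coordinates $\xi = (\xi_1, \xi_2)$, consider the linear forms
\[ \ell_1 = 8\xi_1 - 13\xi_2, \quad \ell_2 = 13\xi_1 - 8\xi_2, \quad
   \ell_3 = \xi_1 - 4\xi_2, \quad \ell_4 = 4\xi_1 - \xi_2. \]
Note that $\ell_j(p_j) = 0$. Let $Q = -\ell_1 \ell_2 \ell_3 \ell_4 / 73920$, and let
$H = (\partial Q / \partial \xi_2, \, -\partial Q / \partial \xi_1)$ be its Hamiltonian vector field.

\begin{lem} \label{lem:quartic}
We have $H(p_j) = 2 p_j$ for all $j$. Moreover, there are quadratic forms $h_1, h_2$ with
$h_1(p_j) = q_{1j} - 4$ and $h_2(p_j) = q_{2j} + 4$ for all $j$.
\end{lem}

\begin{proof}
One computes $H(13, 8) = -\frac{19}{16} (13, 8)$ and $H(4, 1) = \frac{19}{112} (4, 1)$. As $H$
is cubic, this gives the first claim for $j = 1, 3$. Interchanging $\xi_1$ and $\xi_2$
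preserves $Q$ and changes the sign of $H$, which gives it for $j = 2, 4$.

Since $105 \eta^2 + 15 c^2 = 0$, we have $\sum_j h(p_j) = 0$ for $h = \xi_1^2$, $\xi_1 \xi_2$,
$\xi_2^2$. A nonzero quadratic form cannot vanish on four distinct lines. So
$h \mapsto (h(p_j))_j$ maps the quadratic forms onto the hyperplane of vectors with sum zero.
Finally, $\sum_j q_{1j} = 16$ and $\sum_j q_{2j} = -16$.
\end{proof}

Let $V$ be the blow-up of $\C^2$ at the origin, viewed as a line bundle over the
exceptional curve $\PP^1$. Let $\psi$ be the time one flow of $H$. It is defined near the
origin and lifts to a neighbourhood of $\PP^1$ in $V$, fixing $\PP^1$ pointwise.

If $(\ell, r)$ are linear coordinates on $\C^2$, then $x = \ell / r$ and $r$ are coordinates on
$V$. Euler's formula gives $H(x) \doteq Q / r^2$. Hence, at points of $\PP^1$ off the four lines,
\begin{equation} \label{eq:fold}
\psi^* x - x = r^2 \cdot (\text{unit}).
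\end{equation}
Near the point $[p_j] \in \PP^1$, take $\ell = \ell_j$ and normalize $r$ by $r(p_j) = 1$. There
$\log(x / \psi^* x) = r^2 \cdot (\text{unit})$. So there is a holomorphic function $\tau$ with
\begin{equation} \label{eq:tau}
\psi^* x = x \exp(-8\tau^2),
\end{equation}
and $(x, \tau)$ are coordinates on $V$ near $[p_j]$.

We compute these functions on the line $x = 0$. By Lemma~\ref{lem:quartic}, the flow there is
$\dot r = 2 r^3$, so $\psi^* r = r (1 - 4r^2)^{-1/2}$. The flow preserves $Q$, which is $x r^4$ times
a unit depending only on $x$. Hence $\exp(-8\tau^2) = (1 - 4r^2)^2$ on the line. For one of the
two signs of $\tau$, which we now fix, this yields
\begin{equation} \label{eq:line}
r = \tau \exp \bigl( -\tau^2 + O(\tau^4) \bigr), \qquad
\psi^* r = \tau \exp \bigl( \tau^2 + O(\tau^4) \bigr) \qquad \text{on } x = 0.
\end{equation}

\subsection{Construction of the surface}

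Let $\phi\colon C \to \PP^1$ be the smooth projective curve obtained by adjoining the two
eighth roots
\[ g_i = \prod\nolimits_j (\ell_j / \xi_2)^{\nu_{ij}/8}. \]
The minor $\nu_{11} \nu_{22} - \nu_{12} \nu_{21} = 11$ is odd, so $\phi$ is Galois with group
$\Gamma \cong (\Z/8)^2$. Since $\sum_j \nu_{ij} = -16$, it is branched only over the points
$[p_j]$. Since $\nu_{1j} - \nu_{2j} = \pm 1$, the ramification index there is $8$. Thus the reduced
fibre $R_j$ over $[p_j]$ has $8$ points, and $C$ has genus $49$. Put
$C^\circ = C \setminus \bigcup R_j$.

Let $Y^\circ$ be the germ of $C^\circ \times_{\PP^1} V$ along the zero section $C^\circ$. It is
\'etale over $V$ and $\Gamma$ acts on it. The map $\psi$ lifts uniquely to an automorphism of
$Y^\circ$ that fixes $C^\circ$ pointwise.

Around the points $z \in R_j$ choose small disjoint discs $\Delta_z \subset C$, permuted by
$\Gamma$. On each of them choose a coordinate $x^{1/8}$. Let $Y_z$ be a copy of the $j$th local
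model: the germ of $\Delta_z \times \C$ along $t = 0$, with $y$ the chosen coordinate on
$\Delta_z$. Glue $Y_z$ to $Y^\circ$ along the punctured disc by
\begin{equation} \label{eq:glue}
x^{1/8} = y_1, \qquad \tau = \tau(u).
\end{equation}
The left-hand sides are coordinates on $Y^\circ$, and the right-hand sides are the functions
of Lemma~\ref{lem:normal}. This is an isomorphism of germs, and it is the identity on
$\Delta_z \setminus \{z\}$. There are no triple overlaps, so we obtain the germ $Y$ of a smooth
surface along $C$. By \eqref{eq:tau}, on the overlaps we have
\begin{equation} \label{eq:second}
\psi^* x^{1/8} = y_2.
\end{equation}
The action of $\Gamma$ extends to $Y$. Between local models it is given by maps
$(y, t) \mapsto (\zeta y, \zeta^{\kappa_j} t)$ with $\zeta^8 = 1$, which preserve $u$ and $y^8$.

\begin{lem}[The conormal bundle] \label{lem:conormal}
The line bundle $\sP = \sO_Y(-C)|_C$ has degree $16$. It satisfies $H^0(C, \sP) = 0$ and
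$H^1(C, \sP^m)^\Gamma = 0$ for all $m \ge 3$.
\end{lem}

\begin{proof}
To first order along $C$, the gluing reads $r = (\text{unit}) \cdot t / y^{\kappa_j}$. So there is an
equivariant isomorphism
\[ \sP \cong \phi^* \sO_{\PP^1}(1) \otimes \sO_C \Bigl( -\sum\nolimits_j \kappa_j R_j \Bigr), \]
and $\deg \sP = 64 - 48 = 16$. The invariant part of $\phi_* \sP^m$ is a line bundle of degree
\[ m - 2 \lceil m/4 \rceil - 2 \lceil m/8 \rceil. \]
For $m = 3, \dots, 10$ this equals $-1, 0, -1, 0, 1, 2, -1, 0$, and it increases by $2$ when $m$
increases by $8$. So this line bundle has no $H^1$ for $m \ge 3$.

If $H^0(C, \sP) \ne 0$, it contains an eigenvector of $\Gamma$. Such a section is $g_1^a g_2^b$
times the pullback of a rational section of $\sO_{\PP^1}(1)$, for some integers $a, b$. Its
vanishing order $n_j \ge 0$ at the points of $R_j$ satisfies
\[ n_j \equiv a \nu_{1j} + b \nu_{2j} - \kappa_j \mod 8. \]
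As $\nu_{i1} + \nu_{i4} = -8$ for both $i$, we get $n_1 + n_4 \equiv -3 \bmod 8$. The section then
has at least $5 \cdot 8 > 16$ zeros, which is impossible.
\end{proof}

Since $C^2 = -16$, Grauert's criterion \cite{Gra62} contracts $C$ to a normal surface
singularity $(X, 0)$. By the comparison theorem for proper maps \cite{Gra60}, the
finite-dimensional space $H^1(Y, \sO_Y(-3C))$ is the inverse limit of the spaces
$H^1(Y, \sO_Y(-3C) / \sO_Y(-mC))$. The sheaves occurring here are filtered by powers $\sP^l$ with
$l \ge 3$. Lemma~\ref{lem:conormal} therefore gives
\begin{equation} \label{eq:van}
H^1 \bigl( Y, \sO_Y(-3C) \bigr)^\Gamma = 0.
\end{equation}

\subsection{Construction of the forms}

\begin{prp}[A global frame] \label{prp:frame}
There are $\alpha_1, \alpha_2 \in H^0 \bigl( Y, \Omega^1_Y(4C) \bigr)$ such that the divisor of the
$2$-form $\alpha_1 \wedge \alpha_2$ is $-7C$.
\end{prp}

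\begin{proof}
Let $\lambda = \xi_1 \, \dif \xi_2 - \xi_2 \, \dif \xi_1$ and
$\Phi_i = \prod_j \ell_j^{\nu_{ij}/8 - 1} \doteq g_i / (\xi_2^2 Q)$. The $\Phi_i$ are single-valued on
$Y^\circ$ and homogeneous of degree $-6$ in $\xi$. With $h_i$ as in Lemma~\ref{lem:quartic}, define
forms on $Y^\circ$ by
\[ \alpha_1^\circ = \exp \bigl( \xi_1 + h_1(\xi) \bigr) \, \Phi_1 \lambda, \qquad
   \alpha_2^\circ = \exp \bigl( \xi_2 + h_2(\xi) \bigr) \, \psi^* (\Phi_2 \lambda). \]
Since $\lambda \doteq r^2 \dif x$, these are locally unit multiples of $r^{-4} \dif x$ and
$r^{-4} \dif(\psi^* x)$. By \eqref{eq:fold}, their wedge product has divisor $-7C^\circ$.

We compare $\alpha_i^\circ$ with $\alpha_{ij}$ near a point $z \in R_j$. There $\Phi_i \lambda$ is
$x^{\nu_{ij}/8} r^{-4} \, \dif \log x$ times a unit depending only on $x$. By \eqref{eq:glue} and
\eqref{eq:second}, it follows that
\[ \alpha_i^\circ \doteq y_i^{\nu_{ij}} \, \tau^{-4} \exp \bigl( b_{ij}(x, \tau) \bigr) \, \dif \log y_i, \]
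where $b_{ij}$ is holomorphic near $(0, 0)$, vanishes there, and is the same for all
$z \in R_j$. On the line $x = 0$ we have $\xi = r p_j$. So \eqref{eq:line} gives
\begin{align*}
b_{1j}(0, \tau) &= p_{1j} \tau + \bigl( h_1(p_j) + 4 \bigr) \tau^2 + O(\tau^3), \\
b_{2j}(0, \tau) &= p_{2j} \tau + \bigl( h_2(p_j) - 4 \bigr) \tau^2 + O(\tau^3).
\end{align*}
By the choice of the $h_i$, these agree modulo $\tau^3$ with the series in
Lemma~\ref{lem:normal}. Passing from the coordinates $(x, \tau)$ to $(y^8, u)$, we obtain
\[ \alpha_i^\circ \doteq
   \exp \bigl( y^8 (f_0 + f_1 u + f_2 u^2) + u^3 f_3 \bigr) \, \alpha_{ij}. \]
Here $f_0, f_1, f_2$ are holomorphic functions of $y^8$ and $f_3$ is a holomorphic function of
$(y^8, u)$, after shrinking the discs if necessary. They depend only on $i$ and $j$.

Thus $\alpha_i^\circ$ and the $\alpha_{ij}$ generate an invertible subsheaf
$\sL_i \subset \Omega^1_Y(4C)$. Since $\kappa_j \le 2$, the function $y^8 (f_0 + f_1 u + f_2 u^2)$ is
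holomorphic on all of $Y_z$. We absorb its exponential, and the constant factor, into the
generator of $\sL_i$ on $Y_z$. The transition functions of $\sL_i$ then become
$\exp(u^3 f_3)$. The functions $u^3 f_3$ form a $\Gamma$-invariant \v Cech cocycle with values in
$\sO_Y(-3C)$. Its class is zero by \eqref{eq:van}, so $\sL_i$ is trivial.

Let $\alpha_i$ be a global generator of $\sL_i$. The divisor of $\alpha_1 \wedge \alpha_2$ was
computed above on $Y^\circ$, and it is given by \eqref{eq:wedge} on each $Y_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The forms of Proposition~\ref{prp:frame} trivialize the cotangent bundle of
$Y \setminus C = X \setminus \{0\}$. As $X$ is normal, they are a basis of $\Omega_X^{[1]}$. Hence
$\sT_X$ is free, every reflexive $1$-form is a section of $\Omega^1_Y(4C)$, and $a(C, X) = -7$.
Because $C$ has positive genus, $X$ is singular and $Y$ is its minimal resolution.

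A function on $X$ of order one along $C$ would give a nonzero section of $\sP$. So
$\ord_C \sI \ge 2$ by Lemma~\ref{lem:conormal}.

By Artin's theorems \cite[Thm.~3.8]{Art69} and \cite[Cor.~1.6]{Art68}, every isolated analytic
singularity is isomorphic to a germ of an algebraic variety. All the properties just listed
depend only on the analytic germ. A small affine neighbourhood of the singular point
therefore has all of them. Finally, Proposition~\ref{prp:bounds} gives
$-7 \le -2 \ord_C \sI - 3$, so $\ord_C \sI = 2$.
\end{proof}

\end{document}
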